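\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hf}{\tfrac12}

\title{The Quantum Limits of the Eisenstein Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\em Abstract:} We determine the quantum limits of superpositions of Eisenstein series on any congruence surface, with no restriction on the spectral window. They are exactly the combinations of Liouville measure with measures on closed horocycles. This comes from an asymptotic formula with a power saving, which removes the window hypotheses from Brooks' theorems on Eisenstein quasimodes and gives equidistribution even when his limit measure is zero. We also widen the range of his formula for the total mass, and show that it can fail for windows of size $1/\log\log r$. Finally, on any finite-area surface whose cusp forms violate Weyl's Law, we show that Eisenstein quasimodes scar on every closed geodesic.

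\section{Introduction}\label{Intro}

Let $M=\Gamma\backslash\mathbb{H}$ be a hyperbolic surface of finite area, and let $\LL$ be the Liouville probability measure on $S^*M$. The Quantum Unique Ergodicity (QUE) Conjecture \cite{RS} predicts that the microlocal lifts of high energy eigenfunctions converge to $\LL$. When $M$ has cusps, one can ask the same of the continuous spectrum. On the modular surface, Luo--Sarnak \cite{LS} and Jakobson \cite{Jak} proved that the lift $\mu_r$ of $|E(z,\hf+ir)|^2$ satisfies $\mu_r/(2\log r)\to\LL$. For test functions of position, Young \cite{Young} found the lower order terms with a power saving.

Elements of the continuous subspace of $L^2(M)$ are superpositions $E_h=\int h(r)E(\cdot,\hf+ir)dr$, and their lifts $\mu_h$ were studied by Brooks \cite{Br1, Br2}. He considered probability densities $h_j$ with
$$\omega_j=\int h_j(r)|r-r_j|dr\to0,\qquad r_j\to\infty,$$
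and proved that every limit of $\mu_{h_j}/(2\log r_j)$ on the modular surface is a multiple of $\LL$. For $\omega_j=o(\log\log r_j/\log r_j)$ he computed the multiple, and arrived at the formula
\begin{equation}\label{cutoff}
\left(\int_0^{2\log r_j}|\widehat{h_j}(t)|^2dt\right)^{-1}\mu_{h_j}\longrightarrow\LL,\qquad \widehat h(t)=\int e^{-irt}h(r)dr.
\end{equation}
To our knowledge these are the strongest results on the question. The first of them allows the multiple to be zero, and it is zero for a bump function of width $\omega_j$ as soon as $\omega_j\log r_j\to\infty$. Neither result covers windows that do not shrink.

There is a parallel theory away from the unitary axis, due to Dyatlov \cite{Dy}, Petridis--Raulf--Risager \cite{PRR} and Bonthonneau \cite{Bon}. At a fixed distance from the axis, the limit measures are carried by geodesics issuing from the cusp. We will see that measures of this kind are the only obstruction to equidistribution in the continuous spectrum of a congruence surface.

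\vspace{.2in}

Let $\Gamma\subset PSL(2,\Z)$ be a congruence subgroup, with Eisenstein series $E_\ca$ and scattering matrix $\Phi(r)=(\phi_{\ca\cb}(\hf+ir))$. Let $h=(h_\ca)$ be a row vector of complex measures on $[0,\infty)$, indexed by the cusps, and put
$$E_h=\sum_\ca\int E_\ca(\cdot,\hf+ir)dh_\ca(r),\qquad \mu_h(f)=\langle Op(f)E_h,E_h\rangle .$$
The quantization is Zelditch's, and is written out in (\ref{lift}). We identify a density with its measure, and write $\|h\|_1$ for the total variation. If $h\in L^2$, then $\|E_h\|_2^2=2\pi\|h\|_2^2$. We take $h$ compactly supported, but only for convenience; see the end of section~\ref{limits}. Errors will be measured by
$$\|h\|_{(\sigma)}^2=\sum_{n\geq0}(1+n)^{-\sigma}\,|h|\big([n,n+1)\big)^2 .$$
Note that $\|h\|_{(0)}\leq\min(\|h\|_1,\|h\|_2)$.

The constant term of $E_h$ at the cusp $\ca$ and height $y=e^{-t}$ is $\sqrt y\,(u^+_\ca(t)+u^-_\ca(t))$, where
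$$u^+(t)=\int e^{-irt}dh(r),\qquad u^-(t)=\int e^{irt}dh(r)\,\Phi(r).$$
Let $\nu^+_{\ca,t}$ be the uniform probability measure on the closed horocycle at this height, lifted to $S^*M$ by the normal vectors pointing toward the cusp. Let $\nu^-_{\ca,t}$ be the lift by the opposite normals.

Our main result is the following classification.

\begin{Theorem}\label{classification}
There is $\eta=\eta(\Gamma)>0$ with the following property. Let $h_j$ be supported in $[T_j,\infty)$, where $T_j\to\infty$, and let $\|h_j\|_{(0)}\leq T_j^\eta$. If $\mu_{h_j}(f)\to\mu(f)$ for all $f\in C_0^\infty(S^*M)$, then
\begin{equation}\label{form}
\mu=c\,\LL+\sum_{\ca,\pm}\int_\R\nu^\pm_{\ca,t}\,d\rho^\pm_\ca(t),
\end{equation}
where $c\geq0$, and $\rho_\ca^\pm$ is the vague limit of $|u^\pm_{j,\ca}(t)|^2dt$ along a subsequence.

The limits obtained from sequences with $\|E_{h_j}\|_2=1$ are precisely the measures (\ref{form}) with $c\geq 0$, $\rho^\pm_\ca\geq0$ and total mass at most $1$.
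\end{Theorem}

The growth condition holds both in the $L^2$ normalization and in that of \cite{Br1}. The horocycle measures live on the $\LL$-null set of geodesics with an end in a cusp. Hence $\mu$ is a multiple of $\LL$ if and only if all the $\rho_\ca^\pm$ vanish, and $\mu$ never charges a closed geodesic, however wide the window.

Theorem~\ref{classification} rests on an asymptotic formula. Define the {\bf mass} of $h$ through the Maass--Selberg kernel,
$$m(h)=\iint dh(r)K(r,r')dh(r')^*,\qquad K(r,r')=\frac{I-\Phi(r)\Phi(r')^*}{i(r-r')} .$$

\begin{Theorem}\label{asymptotic}
There is $\delta>0$ such that for all $h$ and all $f\in C_0^\infty(S^*M)$,
$$\mu_h(f)=m(h)\LL(f)+\sum_{\ca,\pm}\int_\R|u_\ca^\pm(t)|^2\Big(\nu^\pm_{\ca,t}(f)-1_{t>0}\LL(f)\Big)dt+O_f\big(\|h\|^2_{(\delta)}\big).$$
For the modular surface, any $\delta<1/6$ is admissible.
\end{Theorem}

If $h$ is supported in $[T,\infty)$, the error is $O(T^{-\delta}\|h\|_{(0)}^2)$. The exponent $1/6$ is the one that Luo--Sarnak obtain for a single Eisenstein series tested against a cusp form.

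\begin{Corollary}\label{quasimodes}
For all $h$ we have
\begin{equation}\label{bounded error}
\mu_h(f)=m(h)\LL(f)+O_f\big(\|h\|_{(0)}^2\big).
\end{equation}
Moreover, let $r_j\to\infty$ and $\omega_j\to0$.

(i) If $\|h_j\|_1=O(1)$, $|\int dh_j|=1$ and $\int|r-r_j|\,d|h_j|\leq\omega_j$, then $m(h_j)\gtrsim\min(1/\omega_j,\log r_j)$ and
$$\frac{\mu_{h_j}(f)}{m(h_j)}=\LL(f)+O_f\Big(\omega_j+\frac1{\log r_j}\Big).$$

(ii) If $\|E_{h_j}\|_2=1$ and $\|(\Delta+\frac14+r_j^2)E_{h_j}\|_2\leq r_j\omega_j$, then $\mu_{h_j}(f)=m(h_j)\LL(f)+O_f(\omega_j)$.
\end{Corollary}

Dividing (\ref{bounded error}) by $2\log r_j$ gives \cite[Theorem 1]{Br1} with no hypothesis on the window. Part (i) says that every Eisenstein $o(1)$-quasimode equidistributes at its own scale, so the zero measure no longer appears. Here $o(1)$ is optimal: translates of a fixed bump function have $\rho^+\neq0$.

\vspace{.2in}

We next locate the threshold for (\ref{cutoff}). Put
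$$\mathcal A(T)=1+\max_{T\leq t\leq4T}\left|\frac{\zeta'}{\zeta}(1+it)\right| .$$

\begin{Theorem}\label{mass}
Let $M$ be the modular surface.

(i) If $T\geq10$ and $h$ is supported in $[T/2,2T]$, then
$$m(h)=\int_0^{2\log T}|\widehat h(t)|^2dt+O\big(\mathcal A(T)\|h\|_1^2\big).$$

(ii) For probability densities, (\ref{cutoff}) holds whenever
$$\omega_j=o\big((\log r_j)^{-2/3}(\log\log r_j)^{-1/3}\big).$$
If $\zeta(s)\neq0$ in some half-plane $Re(s)>\theta$ with $\theta<1$, then it holds whenever $\omega_j=o(1/\log\log r_j)$.

(iii) For every $\epsilon>0$ there are $r_j\to\infty$ and smooth probability densities $h_j$, supported in $|r-r_j|\leq\epsilon/\log\log r_j$, for which (\ref{cutoff}) fails.
\end{Theorem}

Since $\mathcal A(T)=o(\log T)$, part (i) and (\ref{bounded error}) extend \cite[Theorem 2]{Br1} to the whole dyadic range. A zero-free half-plane with $\theta=7/8$ is the main result of the recent preprint \cite{OAI}. Granting it, the threshold for (\ref{cutoff}) is exactly $1/\log\log r$. Nothing else here depends on that preprint.

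Finally, Brooks expected equidistribution of $o(1)$-quasimodes to fail on generic surfaces, because their continuous spectrum should be large. We prove this implication, in the $L^2$ normalization. Let $\mathcal N(T)$ count the $L^2$ eigenvalues up to $T^2$.

\begin{Theorem}\label{scars}
Let $M$ be any smooth hyperbolic surface of finite area with cusps, and suppose that
$$\alpha:=1-\liminf_{T\to\infty}\frac{4\pi\mathcal N(T)}{Area(M)\,T^2}>0 .$$
Then for every closed geodesic $\gamma\subset S^*M$ there are $L^2$-normalized $o(1)$-quasimodes in the continuous subspace, in the sense of Corollary~\ref{quasimodes}(ii), whose quantum limit gives $\gamma$ mass at least $\alpha$.
\end{Theorem}

So Theorem~\ref{classification} can hold only on surfaces whose cusp forms obey Weyl's Law. The work of Phillips--Sarnak \cite{PS} suggests that $\alpha>0$ generically. Luo \cite{Luo} proved this for deformations of $\Gamma_0(p)$, assuming a bound on multiplicities. We do not prove unconditionally that a surface with $\alpha>0$ exists, and we do not address the conjecture of \cite{Br1} on compact surfaces.

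\vspace{.2in}

As in \cite{LS, Jak, Br1}, the arithmetic input is subconvexity. We separate the main term by Zagier's regularization \cite{Zag}, in the manner of Michel--Venkatesh \cite{MV}. A single Mellin integral then treats all weights uniformly, in place of the hypergeometric evaluations of \cite{Jak, Br1}. The passage from Theorem~\ref{asymptotic} to Theorem~\ref{classification} uses a positivity property of $m(h)$ (Lemma~\ref{positivity}), a quantitative form of the causality of the scattering matrix in Lax--Phillips theory \cite{LP}.

\section{Fourier Expansions}\label{expansions}

\subsection{Notation}
Write $S^*M=\Gamma\backslash PSL(2,\R)$ and $g=n(x)a(y)\kappa_\theta$, with $\theta\in\R/\pi\Z$ and $dg=y^{-2}dx\,dy\,d\theta/\pi$. The vector $g$ points up when $\theta=0$ and down when $\theta=\pi/2$. A function has weight $2k$ if $F(g\kappa_\theta)=e^{2ik\theta}F(g)$. Fix $N$ with $\Gamma(N)\subset\Gamma$, and scaling matrices $\sigma_\ca=\gamma_\ca a(w_\ca)$ with $\gamma_\ca\in PSL(2,\Z)$ and $w_\ca\mid N$.

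We put $\langle x\rangle=1+|x|$, and take $C^d$ norms with respect to left-invariant derivatives. Implied constants may depend on $\Gamma$, on the auxiliary parameters $\epsilon,j,J$, and on a compact rotation-invariant set containing the support of $f$. The exponents $B$ and $d$ may depend on $\Gamma,\epsilon,j,J$, and may grow from line to line.

The Eisenstein series of weight $2k$ is
$$E_{\ca,k}(g,s)=\sum_{\gamma\in\Gamma_\ca\backslash\Gamma}y(\sigma_\ca^{-1}\gamma g)^se^{2ik\theta(\sigma_\ca^{-1}\gamma g)},$$
and we abbreviate $E_{\ca,k}[r]=E_{\ca,k}(\cdot,\hf+ir)$. The raising and lowering operators send $E_{\ca,k}$ to $(s\pm k)E_{\ca,k\pm1}$. Thus its constant term at $\cc$ is
\begin{equation}\label{constant term}
\big(\delta_{\ca\cc}y^s+\varepsilon_k(s)\phi_{\ca\cc}(s)y^{1-s}\big)e^{2ik\theta},\qquad\varepsilon_k(s)=\prod_{j=0}^{|k|-1}\frac{1-s+j}{s+j}.
\end{equation}
For $s=\hf+ir$, each factor of $\varepsilon_k$ has modulus $1$, and $\varepsilon_k=(-1)^k+O(k^2/\langle r\rangle)$. The microlocal lift \cite{Zel} is
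\begin{equation}\label{lift}
\mu_h(f)=\sum_{\ca,\cb}\iint\mu^{\ca\cb}_{r,r'}(f)\,dh_\ca(r)\overline{dh_\cb(r')},\quad
\mu^{\ca\cb}_{r,r'}(f)=\sum_{k\in\Z}\int fE_{\ca,k}[r]\overline{E_{\cb,0}[r']}\,dg .
\end{equation}

We use the following standard properties of the matrix $(\phi_{\ca\cb}(s))$; see \cite{Iw}. It is unitary on $Re(s)=\hf$, and its only pole in $Re(s)\geq\hf$ is a simple one at $s=1$. It is bounded for $\hf\leq Re(s)\leq\frac32$, $|Im(s)|\geq1$. On $Re(s)=\frac32$ it is $O(|s|^{-1/2})$, being $\Gamma(s-\hf)/\Gamma(s)$ times an absolutely convergent Dirichlet series.

\subsection{Closed horocycles}
Long closed horocycles equidistribute with a rate; see \cite{Sar}, and \cite[\S2.4]{KM} for the deduction from exponential mixing. Precisely, on each congruence quotient there is $c_0\in(0,\frac14)$ such that
\begin{equation}\label{horocycle}
\int_0^1F(\sigma_\ca n(x)a(y))e(-\ell x)dx=\delta_{\ell0}\LL(F)+O_\ell\big(y^{c_0}\|F\|_{C^d}\big)
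\end{equation}
for $\ell\in\Z$, $0<y\leq1$, and smooth $F$ with bounded derivatives.

For $f\in C_0^\infty(S^*M)$ put
$$D^\pm_\ca(t)=\nu^\pm_{\ca,t}(f)-1_{t>0}\LL(f).$$
This vanishes for large negative $t$, and is $O(e^{-c_0t}\|f\|_{C^d})$ for $t>0$. Therefore
\begin{equation}\label{Z}
Z_\ca^\pm(w,f):=\int_\R\nu^\pm_{\ca,t}(f)e^{-wt}dt=\frac{\LL(f)}w+\int_\R D^\pm_\ca(t)e^{-wt}dt
\end{equation}
continues from $Re(w)>0$ to $Re(w)>-c_0$. Differentiating $\nu^\pm_{\ca,t}(f)$ in $t$ amounts to differentiating $f$ along the geodesic flow. Integration by parts then gives, for every $J$,
\begin{equation}\label{Z decay}
Z_\ca^\pm(i\tau,f)\lesssim\langle\tau\rangle^{-J}\|f\|_{C^d}\qquad\text{if }|\tau|\geq1\text{ or }\LL(f)=0 .
\end{equation}
If $f$ has weight $-2k$, unfolding shows that
\begin{equation}\label{unfold}
\int fE_{\ca,k}(\cdot,1+w)dg=Z^+_\ca(w,f)=(-1)^kZ_\ca^-(w,f).
\end{equation}

\subsection{Cusp forms and Eisenstein series}
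By a {\bf basic form} of weight $2k$ we mean either an $L^2$-normalized cuspidal Casimir eigenfunction, or one of the $E_{\cc,k}[t]$ with $t\in\R$. The first class includes both shifted Maass forms and shifted holomorphic forms. Let $C(F)$ be $2+|k|$ plus the absolute value of the Casimir eigenvalue.

A {\bf Hecke sequence} is a multiplicative function $\lambda$ with $|\lambda(p^j)|\leq(j+1)p^{j/4}$ which agrees, on integers prime to $N$, with the coefficients of $L(s,\pi)$. Here $\pi$ is a unitary automorphic representation of $GL_2$, cuspidal or Eisenstein, whose conductor divides $N^2$ and whose central character $\chi_\pi$ is a Dirichlet character. We extend $\lambda$ by zero to non-integers.

\begin{Lemma}\label{coefficients}
Let $F$ be a basic form and $\sigma=\gamma_\ca a(N)$. For $n\geq1$, the Fourier coefficient $F_{\pm n}(y)=\int_0^1F(\sigma n(x)a(y))e(\mp nx)dx$ is a sum of $O(C(F)^B)$ terms
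$$n^{-1/2}\lambda(n/\ell)W(ny),$$
with $\ell,\lambda,W$ independent of $n$. Here $\ell\mid N^2$, the Hecke sequence $\lambda$ has analytic conductor $O(C(F)^B)$, and for every $j$
\begin{equation}\label{W bound}
(y\partial_y)^jW(y)\lesssim C(F)^B\min(y^{c_0},y^{-1}).
\end{equation}
Also $F\lesssim C(F)^B$ on compact sets.

If $F=E_{\cb,0}[t]$, there are $O(1)$ terms. In each of them
\begin{equation}\label{divisor}
\lambda(n)=\sum_{bc=n}\chi_1(b)\chi_2(c)(b/c)^{it}
\end{equation}
for characters $\chi_1,\chi_2$ to moduli dividing $N$, and $W$ is a constant of size $O(\log(2+|t|))$ times $\sqrt yK_{it}(2\pi y)/\Gamma(\hf+it)$.
\end{Lemma}

\begin{proof}
Let $F$ be cuspidal. Then $F(\sigma\,\cdot)$ is a cusp form on $\Gamma_1(N^2)$ of norm $O(1)$. Decompose it orthogonally into components $F^\pi$, indexed by the cuspidal representations $\pi$. By Weyl's Law there are $O(C(F)^B)$ of these. By the Sobolev inequality for cusp forms, $\|F^\pi\|_{C^j}\lesssim C(F)^B$.

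Newform theory expresses $F^\pi$ as a combination of dilates of a newform by divisors of $N^2$. Its coefficients at $\infty$ therefore have the shape
$$F^\pi_{\pm n}(y)=n^{-1/2}\sum_{\ell\mid N^2}\lambda_\pi(n/\ell)W^\pm_\ell(ny).$$
Taking $n=\ell$ and inducting on $\ell$, we see that $W_\ell^\pm(y)$ is a linear combination, with bounded coefficients, of the functions $F^\pi_{\pm\ell'}(y/\ell')$ with $\ell'\mid\ell$. These satisfy (\ref{W bound}). For small $y$, apply (\ref{horocycle}) to the derivatives of $F^\pi$ along the geodesic flow. For large $y$, integrate by parts once in $x$.

Now let $F=E_{\cc,k}(\cdot,s)$. At $\theta=0$, the function $F(\gamma_\ca\,\cdot)$ is $\hf w_\cc^{-s}$ times the sum of
$$\psi_0(c,d)\frac{y^s}{|cz+d|^{2s}}\left(\frac{c\bar z+d}{cz+d}\right)^k$$
over coprime pairs $(c,d)$. Here $\psi_0$ is the indicator function of a set of primitive classes modulo $N$. By M\"obius inversion we may sum over all $(c,d)\neq0$, provided we replace $\psi_0(c,d)$ by
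$$\sum_{(m,N)=1}\mu(m)m^{-2s}\psi_0(mc,md).$$
This is a bounded combination of the $1/L(2s,\chi)$ with $\chi$ modulo $N$. At $s=\hf+it$ it is $O(\log(2+|t|))$.

Replace $z$ by $Nz$, and apply Poisson summation in $d$ within each class modulo $N$. After continuation to $s=\hf+it$ we get
$$F_{\pm n}(y)=n^{-1/2}W^\pm(ny)\sum_{bc=n}\psi^\pm(b,c)(b/c)^{it},$$
where $\psi^\pm\lesssim\log(2+|t|)$ is periodic modulo $N$ in both variables, and
$$W^\pm(y)=y^{\frac12-it}\int_\R(1+v^2)^{-\frac12-it}\left(\frac{v-i}{v+i}\right)^ke(\mp vy)dv .$$
The $j$-th derivative of the amplitude in this integral is $O(C(F)^j\langle v\rangle^{-1-j})$. So the integral and its $y\partial_y$-derivatives are $O(C(F)^B\log(2/y))$ for $y\leq1$, and $O(C(F)^By^{-J})$ for $y\geq1$. This gives (\ref{W bound}) and, with (\ref{constant term}), the bound on compact sets. For $k=0$ we have $W^\pm=2\pi^{\frac12+it}\sqrt yK_{it}(2\pi y)/\Gamma(\hf+it)$.

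Finally, the functions $b\mapsto\chi(b/d)$, with $d\mid N$ and $\chi$ modulo $N/d$, form a basis of the functions periodic modulo $N$. Expanding $\psi^\pm$ in this basis in each variable produces the sequences (\ref{divisor}), with $\ell=d_1d_2$.
\end{proof}

Michel and Venkatesh \cite[Theorem 1.1]{MV} proved that $L(\hf,\pi)$ is bounded by a fixed power, less than $\frac14$, of the analytic conductor, for all unitary automorphic $\pi$ on $GL_1$ or $GL_2$. Hence there is $\delta_0\in(0,\frac16)$ such that
\begin{equation}\label{subconvex}
L(\hf+iv,\pi\otimes\chi)\lesssim C(F)^B\langle v\rangle^{\frac12-\delta_0}
\end{equation}
for all $\pi$ in Lemma~\ref{coefficients} and all $\chi$ modulo $N$. For $N=1$ any $\delta_0<\frac16$ is allowed. This follows from Weyl's bound for $\zeta$, and from the bound $L(\hf+iv,\pi)\lesssim(t_\pi+|v|)^{1/3+\epsilon}$ of Jutila--Motohashi \cite{JM}, where $t_\pi$ is the spectral parameter or the weight.

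\section{Integral Against Cusp Forms and Unitary Eisenstein Series}\label{basic}

Fix $\ca,\cb,k$ and $r,r'\geq0$. Write $\tau=r-r'$ and $\Sigma=r+r'$, and assume for now that $\tau\neq0$ and $\Sigma\geq2$. With $\varepsilon_k=\varepsilon_k(\hf+ir)$, set
\begin{align*}
\mathcal E={}&\delta_{\ca\cb}E_{\ca,k}(\cdot,1+i\tau)+\varepsilon_k\sum_\cc\Phi_{\ca\cc}(r)\overline{\Phi_{\cb\cc}(r')}E_{\cc,k}(\cdot,1-i\tau)\\
&+\overline{\Phi_{\cb\ca}(r')}E_{\ca,k}(\cdot,1+i\Sigma)+\varepsilon_k\Phi_{\ca\cb}(r)E_{\cb,k}(\cdot,1-i\Sigma).
\end{align*}
By (\ref{constant term}), the growing terms cancel at every cusp in
$$\mathcal R=E_{\ca,k}[r]\overline{E_{\cb,0}[r']}-\mathcal E,$$
so $\mathcal R$ is a bounded function. We will show that its spectral coefficients are small.

Suppose that a function $G$ on $M$ is, in each cusp, a finite sum of terms $cy^\beta$ with $\beta\neq1$ plus a rapidly decreasing function. Following \cite{Zag}, define
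$$\int^{reg}G=\lim_{Y\to\infty}\left(\int_{y\leq Y}G-\sum c\,\frac{Y^{\beta-1}}{\beta-1}\right).$$
This is the ordinary integral when $G$ is integrable.

\begin{Lemma}[Zagier]\label{Zagier}
Let $G$ have weight $-2k$, and suppose that in each cusp $\cc$, at $\theta=0$, it is a finite sum $p_\cc(y)$ of powers of $y$ plus a rapidly decreasing function. Then $\int^{reg}GE_{\ca,k}(\cdot,s)$ is meromorphic in $s$, and for large $Re(s)$ it equals
$$\int_0^\infty\big(G_0(y)-p_\ca(y)\big)y^{s-2}dy,\qquad G_0(y)=\int_0^1G(\sigma_\ca n(x)a(y))dx .$$
\end{Lemma}

\begin{proof}
Meromorphy is clear from the definition. Let $Re(s)$ be large, fix $Y>1$, and split the series defining $E_{\ca,k}$ according to whether $y(\sigma_\ca^{-1}\gamma g)\leq Y$. The part where this holds is $O(y^{1-Re(s)})$ in every cusp, even with absolute values inserted. Its integral against $G$ unfolds to $\int_0^YG_0y^{s-2}dy$. The other part is the single term $y^se^{2ik\theta}$ on the region $y>Y$ of the cusp $\ca$. It contributes $\int_Y^\infty(G_0-p_\ca)y^{s-2}dy-\int_0^Yp_\ca y^{s-2}dy$.
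\end{proof}

\begin{Proposition}\label{spectral}
If $k=0$, then $\int\mathcal R\,dg=0$. For every basic form $F$ of weight $-2k$,
$$\int F\mathcal R\,dg\lesssim C(F)^B\Sigma^{-\delta_0+\epsilon}\langle\tau\rangle^{1/2}.$$
\end{Proposition}

\begin{proof}
Let $F$ be a basic form, or let $F=1$ and $k=0$. Then $F\mathcal R$ is integrable. The exponent $\beta=1$ does not occur in $F\mathcal E$ or in $FE_{\ca,k}[r]\overline{E_{\cb,0}[r']}$, since $\tau\Sigma\neq0$. So we may regularize these two separately.

Lemma~\ref{Zagier} with $G=F$ gives $\int^{reg}F\mathcal E=0$, because $G_0=p_\cc$ at each cusp. Now take $G=F\overline{E_{\cb,0}[r']}$, and let $e_n$ denote the Fourier coefficients of $E_{\cb,0}[r']$ in the coordinates of Lemma~\ref{coefficients}. We find that $\int F\mathcal R\,dg$ is the value at $s=\hf+ir$ of the continuation of
$$(N/w_\ca)^{s-1}\int_0^\infty\sum_{n\neq0}F_n(y)\overline{e_n(y)}\,y^{s-2}dy .$$
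For $F=1$ this vanishes. Otherwise, by Lemma~\ref{coefficients}, it is a sum of $O(C(F)^B)$ products $\mathcal D(s)\mathcal I(s)$ with coefficients $O(\log\Sigma)$. Here
$$\mathcal D(s)=\sum_{n\geq1}\frac{\lambda(n/\ell)\lambda'(n/\ell')}{n^s},\qquad
\mathcal I(s)=\int_0^\infty\frac{W(y)K_{ir'}(2\pi y)}{\Gamma(\hf-ir')}y^{s-\frac12}\frac{dy}y,$$
and $\lambda'$ is of the form (\ref{divisor}) with $t=-r'$.

The series $\mathcal D$ is an Euler product. Its factors at $p\mid N$ are bounded on $Re(s)\geq\hf$, because $|\lambda(p^j)\lambda'(p^{j'})|\leq(j+1)(j'+1)p^{j/4}$. The remaining factors give
$$\frac{L^N(s+ir',\pi\otimes\chi_1)L^N(s-ir',\pi\otimes\chi_2)}{L^N(2s,\chi_\pi\chi_1\chi_2)},$$
where $L^N$ omits the primes dividing $N$. By (\ref{subconvex}),
$$\mathcal D(\hf+ir)\lesssim C(F)^B\Sigma^{\frac12-\delta_0}\langle\tau\rangle^{1/2}\log\Sigma .$$

By (\ref{W bound}), $\mathcal I(s)$ is holomorphic for $Re(s)>\hf-c_0$. Also, for $0<\epsilon<c_0$, the Mellin transform $\widetilde W(-\epsilon+iv)$ is $O(C(F)^B\langle v\rangle^{-2})$. We insert the Mellin inversion formula for $W$ on this line and use
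$$\int_0^\infty K_{ir'}(2\pi y)y^z\frac{dy}y=\frac{1}{4\pi^z}\Gamma\Big(\frac{z+ir'}2\Big)\Gamma\Big(\frac{z-ir'}2\Big)$$
with $z=\epsilon+i(r-v)$. The result is
$$\mathcal I(\hf+ir)\lesssim C(F)^B\int_\R\frac{\big|\Gamma\big(\frac{\epsilon+i(\Sigma-v)}2\big)\Gamma\big(\frac{\epsilon+i(\tau-v)}2\big)\big|}{|\Gamma(\hf-ir')|}\frac{dv}{\langle v\rangle^2}.$$
Since $|\Sigma-v|+|\tau-v|\geq2r'$, Stirling's formula bounds the quotient of Gamma factors by $O(\langle\Sigma-v\rangle^{(\epsilon-1)/2})$. Thus $\mathcal I(\hf+ir)\lesssim C(F)^B\Sigma^{(\epsilon-1)/2}$, and the Proposition follows.
\end{proof}

\section{Integral Against Compactly Supported Functions}\label{compact}

We now evaluate the off-diagonal matrix coefficients for all pairs of parameters. Set
\begin{equation}\label{main term}
\mathcal M(f)=\delta_{\ca\cb}Z^+_\ca(i\tau,f)+\sum_\cc\Phi_{\ca\cc}(r)\overline{\Phi_{\cb\cc}(r')}Z_\cc^-(-i\tau,f).
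\end{equation}
By (\ref{Z}), the polar parts of the $Z^\pm$ combine to give $\LL(f)K_{\ca\cb}(r,r')$. In particular $\mathcal M(f)$ is continuous across $\tau=0$.

\begin{Proposition}\label{off diagonal}
Let $\delta<\delta_0$. For all $r,r'\geq0$ and $f\in C_0^\infty(S^*M)$,
$$\mu^{\ca\cb}_{r,r'}(f)=\mathcal M(f)+O\big(\langle\Sigma\rangle^{-\delta}\langle\tau\rangle^{-2}\|f\|_{C^d}\big).$$
\end{Proposition}

The component of $f$ of weight $-2k$ has $C^d$ norm $O(\langle k\rangle^{-2}\|f\|_{C^{d+2}})$. So we may assume that $f$ has weight $-2k$, as long as our estimates are uniform in $k$. Powers of $k$ can be absorbed by increasing $d$. If $\Sigma\leq2$, both $\mu^{\ca\cb}_{r,r'}(f)$ and $\mathcal M(f)$ are $O(\|f\|_{C^d})$. By continuity, we may therefore keep the assumptions $\tau\neq0$ and $\Sigma\geq2$.

\subsection{The Main Term}
We have $\mu^{\ca\cb}_{r,r'}(f)=\int f\mathcal E\,dg+\int f\mathcal R\,dg$, and the first integral is given by (\ref{unfold}). The two terms at $1\pm i\Sigma$ are $O(\Sigma^{-1}\|f\|_{C^d})$ by (\ref{Z decay}). If $k=0$, the other terms are exactly $\mathcal M(f)$. If $k\neq0$, then $\LL(f)=0$, and by (\ref{Z decay}) replacing $\varepsilon_k$ with $(-1)^k$ costs
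$$O\big(k^2\langle r\rangle^{-1}\langle\tau\rangle^{-1}\|f\|_{C^d}\big)=O\big(\Sigma^{-1}\|f\|_{C^{d+2}}\big).$$
Thus in all cases $\int f\mathcal E\,dg=\mathcal M(f)+O(\Sigma^{-1}\|f\|_{C^d})$.

\subsection{Estimating the Error}
As $\mathcal R$ is bounded, Parseval's formula in weight $-2k$ applies to $\int f\mathcal R\,dg$. It gives a sum and integral of $\langle f,F\rangle\int F\mathcal R\,dg$ over basic forms $F$, together with the constant function when $k=0$. Integrating by parts with the Casimir operator and with $\partial_\theta$ shows that $\langle f,F\rangle\lesssim C(F)^{-J}\|f\|_{C^d}$ for every $J$. By Proposition~\ref{spectral} and Weyl's Law,
\begin{equation}\label{small tau}
\mu^{\ca\cb}_{r,r'}(f)-\mathcal M(f)\lesssim\Sigma^{-\delta_0+\epsilon}\langle\tau\rangle^{1/2}\|f\|_{C^d}.
\end{equation}
This suffices when $|\tau|\leq1$.

Let $|\tau|\geq1$, and let $\Omega$ be the Casimir operator, normalized to act on $E_{\ca,k}[r]$ by $-(\frac14+r^2)$. Since $\Omega$ is symmetric,
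$$\tau\Sigma\int fE_{\ca,k}[r]\overline{E_{\cb,0}[r']}\,dg=\int\big([\Omega,f]E_{\ca,k}[r]\big)\overline{E_{\cb,0}[r']}\,dg .$$
The commutator is a first order operator. By the raising and lowering relations, the right side is a sum of three terms $\mu^{\ca\cb}_{r,r'}(f')$, where each $f'$ has pure weight and $\|f'\|_{C^d}\lesssim\Sigma\|f\|_{C^{d+2}}$. So we gain a factor $|\tau|^{-1}$ at the cost of two derivatives. We iterate, and bound the final terms by $|\tau|^{1/2}$ using (\ref{small tau}) and (\ref{Z decay}). This gives $\mu^{\ca\cb}_{r,r'}(f)\lesssim|\tau|^{-J}\|f\|_{C^d}$ for every $J$. The same bound holds for $\mathcal M(f)$ by (\ref{Z decay}).

Now take a geometric mean of this bound and (\ref{small tau}), with small weight on the former and $J$ large. This proves Proposition~\ref{off diagonal}. $\Box$

\vspace{.2in}
{\em Proof of Theorem~\ref{asymptotic} and of (\ref{bounded error}):}
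Integrate Proposition~\ref{off diagonal} against $dh_\ca(r)\overline{dh_\cb(r')}$ and sum over the cusps. By (\ref{Z}) and Fubini's theorem, $\mathcal M(f)$ gives
$$m(h)\LL(f)+\sum_{\ca,\pm}\int_\R|u_\ca^\pm(t)|^2D_\ca^\pm(t)dt .$$
With $H_n=|h|([n,n+1))$, the error is
$$\lesssim_f\sum_{n,n'}\langle n+n'\rangle^{-\delta}\langle n-n'\rangle^{-2}H_nH_{n'}\lesssim\|h\|_{(\delta)}^2 .$$
This proves the Theorem.

Majorize the indicator function of $[t_0,t_0+1]$ by a non-negative function whose Fourier transform has compact support. This gives, uniformly in $t_0$,
\begin{equation}\label{local}
\int_{t_0}^{t_0+1}|u^\pm(t)|^2dt\lesssim\|h\|_{(0)}^2 .
\end{equation}
Together with the exponential decay of $D^\pm_\ca$, this yields (\ref{bounded error}). $\Box$

\section{The Quantum Limits}\label{limits}

The middle term of Theorem~\ref{asymptotic} has no definite sign. The next lemma shows that $m(h)$ is large enough to absorb its negative part.

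\begin{Lemma}\label{positivity}
For all $h$ and all $R\geq0$,
$$m(h)\geq\int_0^R\big(|u^+(t)|^2+|u^-(t)|^2\big)dt-O\big(e^{2R}\|h\|_{(1/4)}^2\big).$$
\end{Lemma}

\begin{proof}
Put $\Psi_z=e^{2iRz}\Phi(z)$ and $K_R(r,r')=(I-\Psi_r\Psi_{r'}^*)/(i(r-r'))$. Computing the $t$-integral shows that
$$m(h)-\int_0^R\big(|u^+|^2+|u^-|^2\big)dt=\iint e^{-iR(r-r')}dh(r)K_R(r,r')dh(r')^* .$$
Since $K_R(x,r')=K_R(r',x)^*$, the kernel
$$Q(r,r')=\frac1{2\pi}\int_\R K_R(r,x)K_R(x,r')dx$$
is positive semidefinite. We compare it with $K_R$. By unitarity, the integrand equals
$$\frac{I+\Psi_r\Psi_{r'}^*-\Psi_x\Psi_{r'}^*-\Psi_r\Psi_x^*}{(x-r)(x-r')}.$$
For $r\neq r'$ we integrate term by term, taking principal values. The first two terms give zero. For the third,
$$\text{p.v.}\int_\R\frac{\Psi_x\,dx}{(x-r)(x-r')}=-\pi i\,\frac{\Psi_r-\Psi_{r'}}{r-r'}+V(r,r'),$$
where $V$ is the same integral along a contour just below the real axis. The fourth term is handled by taking adjoints. Adding up,
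$$K_R(r,r')=Q(r,r')+\frac1{2\pi}\big(V(r,r')\Psi_{r'}^*+\Psi_rV(r,r')^*\big),$$
and this extends to $r=r'$ by continuity.

Move the contour in $V$ to $Im(z)=-1$, which is the line $Re(s)=\frac32$. The only pole crossed is at $z=-i/2$, and it contributes $O(e^R\langle r\rangle^{-1}\langle r'\rangle^{-1})$. Hence
$$V(r,r')\lesssim e^{2R}\int_\R\frac{\langle x\rangle^{-1/2}dx}{\langle x-r\rangle\langle x-r'\rangle}.$$
By Cauchy--Schwarz, $\big(\sum_nH_n\langle x-n\rangle^{-1}\big)^2\lesssim\sum_nH_n^2\langle x-n\rangle^{-3/4}$. Since
$$\int_\R\langle x\rangle^{-1/2}\langle x-n\rangle^{-3/4}dx\lesssim\langle n\rangle^{-1/4},$$
the terms involving $V$ contribute $O(e^{2R}\|h\|_{(1/4)}^2)$.
\end{proof}

We also record that for $h\in L^2$,
\begin{equation}\label{flux}
m(h)=\int_0^\infty\big(|u^+(t)|^2-|u^-(-t)|^2\big)dt .
\end{equation}
To see this, insert a factor $e^{-\epsilon t}$ on the right, which produces the kernel $(I-\Phi(r)\Phi(r')^*)/(\epsilon+i(r-r'))$, and let $\epsilon\to0$. In particular $|m(h)|\leq\|E_h\|_2^2$ by Plancherel.

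\vspace{.2in}
{\em Proof of Theorem~\ref{classification}:}
Take $2\eta<\min(\delta,c_0/10,1/20)$ and $R_j=\frac1{10}\log T_j$, and set
$$c_j=m(h_j)-\int_0^{R_j}\big(|u_j^+|^2+|u_j^-|^2\big)dt .$$
Lemma~\ref{positivity} gives $c_j\geq-o(1)$. By (\ref{local}), the range $t>R_j$ contributes $O_f(e^{-c_0R_j}T_j^{2\eta})=o(1)$ to Theorem~\ref{asymptotic}. Therefore
\begin{equation}\label{positive form}
\mu_{h_j}(f)=c_j\LL(f)+\sum_{\ca,\pm}\int_{-\infty}^{R_j}|u^\pm_{j,\ca}(t)|^2\nu^\pm_{\ca,t}(f)dt+o(1).
\end{equation}

Given $t_0$, equidistribution of horocycles lets us choose $f\geq0$ with $\LL(f)\geq1$ and $\nu^\pm_{\ca,t}(f)\geq1$ for all $t\geq t_0$. Since $\mu_{h_j}(f)$ converges, both $c_j$ and $\int_{t_0}^{R_j}|u_j^\pm|^2dt$ are bounded. Along a subsequence, then, $c_j$ converges and the measures $1_{t<R_j}|u^\pm_{j,\ca}|^2dt$ converge vaguely on $(-\infty,+\infty]$. For any test function $f$, the map $t\mapsto\nu^\pm_{\ca,t}(f)$ is continuous and compactly supported on $(-\infty,+\infty]$, with value $\LL(f)$ at $+\infty$. Passing to the limit in (\ref{positive form}) gives (\ref{form}), where $c$ is $\lim c_j$ plus the masses at $+\infty$.

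Now let $\mathcal Q$ be the set of limits of sequences with $\|E_{h_j}\|_2=1$. If $0\leq f\leq1$ has weight $0$, then $\mu_{h_j}(f)=\int f|E_{h_j}|^2\leq1$. So every element of $\mathcal Q$ has mass at most $1$.

For normalized $h$ we have $\mu_h(f)\lesssim\|f\|_{C^d}$, by Proposition~\ref{off diagonal}, (\ref{local}) and (\ref{flux}). Hence subsequential limits exist, and $\mathcal Q$ is closed by a diagonal argument. It is also convex. Indeed, given two sequences, we may pass to subsequences so that the distance between the supports of $h_j$ and $h_j'$ tends to infinity. In $\sqrt p\,h_j+\sqrt{1-p}\,h'_j$ the cross terms then tend to zero, because $\mu^{\ca\cb}_{r,r'}(f)\lesssim_f|\tau|^{-2}$ for $|\tau|\geq1$.

Fix $\ca$, $t_0$ and a non-zero $\beta\in C_0^\infty(1,2)$. Let $h_j$ have the single component $e^{irt_0}\beta(r/j)$, at the cusp $\ca$, and normalize it. Then $|u^+_{j,\ca}|^2dt\to\delta_{t_0}$. By the first part, any limit dominates $\nu^+_{\ca,t_0}$, and having mass at most $1$ it equals $\nu^+_{\ca,t_0}$. Choosing instead $h_j\Phi$ to have the single component $e^{-irt_0}\beta(r/j)$ gives $\nu^-_{\ca,t_0}\in\mathcal Q$.

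These measures tend to $\LL$ as $t_0\to+\infty$, and to $0$ as $t_0\to-\infty$. Their closed convex hull therefore contains every measure (\ref{form}) of mass at most $1$. $\Box$

\vspace{.2in}
{\em Completion of the proof of Corollary~\ref{quasimodes}:}
For (i), take $R=\min(\frac1{2\omega_j},\frac1{10}\log r_j)$. For $0\leq t\leq R$ we have $|u_j^+(t)|\geq1-\omega_jt\geq\hf$. The mass of $|h_j|$ on $[0,r_j/2]$ is $O(1/r_j)$, so $\|h_j\|^2_{(1/4)}\lesssim r_j^{-1/4}$. Lemma~\ref{positivity} gives $m(h_j)\geq R/4-o(1)$, and we divide (\ref{bounded error}) by $m(h_j)$.

For (ii), the inequality $|r^2-r_j^2|\geq r_j|r-r_j|$ gives $\|(r-r_j)h_j\|_2\lesssim\omega_j$. By Cauchy--Schwarz with the weight $\omega_j^2+(r-r_j)^2$, we get $\|h_j\|_1^2\lesssim\omega_j$. Now apply (\ref{bounded error}). $\Box$

\vspace{.1in}
None of our constants depend on the size of the support of $h$. By (\ref{flux}), the results extend by continuity to all $h\in L^2$. They also extend to measures with a finite first moment, since the explicit formulas of \cite{Hux} give $K(r,r')\lesssim\log(2+r+r')$.

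\section{QUE Thresholds}\label{threshold}

\subsection{The total mass}
On the modular surface,
\begin{equation}\label{phi}
\Phi(r)=\pi^{2ir}\frac{\Gamma(\hf-ir)}{\Gamma(\hf+ir)}\frac{\zeta(1-2ir)}{\zeta(1+2ir)}=e^{-i\vartheta(r)},
\end{equation}
and Stirling's formula gives $\vartheta'(r)=2\log(r/\pi)+4Re\frac{\zeta'}\zeta(1+2ir)+O(1/r)$ for $r\geq1$.

\vspace{.1in}
{\em Proof of Theorem~\ref{mass}(i) and (ii):}
Put $L=2\log T$. For $r,r'\in[T/2,2T]$,
$$\left|K(r,r')-\int_0^Le^{-i\tau t}dt\right|=\frac{|e^{-iL\tau}-e^{-i(\vartheta(r)-\vartheta(r'))}|}{|\tau|}\leq\max_{[T/2,2T]}|\vartheta'-L|\lesssim\mathcal A(T).$$
Integrating against $dh(r)\overline{dh(r')}$ proves (i).

In (ii), the part of $h_j$ outside $[r_j/2,2r_j]$ contributes $o(1)$ to both sides of (i), since $K(r,r')\lesssim\log(2+r+r')$ and $\omega_j\to0$. Also $|\widehat{h_j}(t)|\geq1-\omega_j|t|$, so
$$\int_0^{2\log r_j}|\widehat{h_j}|^2dt\gtrsim\min(1/\omega_j,\log r_j).$$
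The Vinogradov--Korobov bound \cite[Theorem 8.29]{IK} states that $\mathcal A(T)\lesssim(\log T)^{2/3}(\log\log T)^{1/3}$. By (i) and (\ref{bounded error}), formula (\ref{cutoff}) therefore holds whenever $\omega_j\mathcal A(r_j)\to0$, and the first claim follows.

Given a zero-free half-plane, we follow Littlewood. For $s=1+it$,
$$\sum_n\frac{\Lambda(n)}{n^s}e^{-n/x}=-\frac1{2\pi i}\int_{Re(w)=1}\frac{\zeta'}\zeta(s+w)\Gamma(w)x^wdw .$$
Shift the contour to $Re(w)=-b$, where $b=(1-\theta)/2$ and $\zeta'/\zeta$ grows at most logarithmically. This gives $\frac{\zeta'}\zeta(s)\lesssim\log x+x^{-b}\log t$. Taking $x=(\log t)^{1/b}$, we get $\mathcal A(T)\lesssim\log\log T$. $\Box$

\vspace{.1in}
For (iii) we need heights at which $\zeta$ imitates its behavior near the pole. We find them by the resonance method \cite{Sound}. Let $\zeta_Y(s)=\prod_{p\leq Y}(1-p^{-s})^{-1}$.

\begin{Lemma}\label{resonance}
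For large integers $Y$ and any $\kappa=\kappa(Y)\in(0,1)$, there is $T=T(Y)$ with $e^{Y^3}\leq2T\leq2e^{Y^3}$ such that, as $Y\to\infty$,
$$\frac{\zeta(1+2iT+2i\kappa v)}{\zeta_Y(1+2i\kappa v)}\to1\qquad\text{in }L^2([-1,1],dv).$$
\end{Lemma}

\begin{proof}
Put $X=e^{Y^3}$ and
$$P(t)=\prod_{p\leq Y}\Big(Y^{-1/2}\sum_{0\leq j<Y}p^{-ijt}\Big)=\sum_ad_aa^{-it}.$$
Then $\sum d_a^2=1$, and $P$ has length $e^{O(Y^2)}$. We use the mean value theorem \cite{MoV},
$$\frac1X\int_X^{2X}\Big|\sum c_nn^{-it}\Big|^2dt=\sum|c_n|^2\big(1+O(n/X)\big).$$
It shows that $P$ has mean square $1+o(1)$. By telescoping, $(p^{-it}-1)P$ has mean square $(2+o(1))/Y$ for each $p\leq Y$.

Let $s=1+it+2i\kappa v$ with $X\leq t\leq2X$. Then $\zeta(s)=\sum_{n\leq X}n^{-s}+O(1/X)$ by \cite[Theorem 4.11]{Tit}. Write
$$\Big(\zeta_Y(s)^{-1}\sum_{n\leq X}n^{-s}-1\Big)P(t)=\sum c_nn^{-it}.$$
We have $|c_n|\leq e^{O(Y^2)}/n$, and $c_n=0$ for $n>Xe^{O(Y^2)}$. For $n\leq X$, factor $n=ab$, where $a$ is the part of $n$ composed of primes up to $Y$. Then $|c_n|=d_a/b$ if $b>1$, and $c_n=0$ if $b=1$. Hence $(\zeta(s)/\zeta_Y(s)-1)P(t)$ has mean square at most $\sum_{b>Y}b^{-2}+o(1)=o(1)$.

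It follows that the average of
$$\sum_{p\leq Y}|p^{-it}-1|^2+\int_{-1}^1\Big|\frac{\zeta(s)}{\zeta_Y(s)}-1\Big|^2dv$$
against $|P(t)|^2dt$ is $O(\pi(Y)/Y)+o(1)=o(1)$. Choose $t=2T$ at which this quantity is $o(1)$. Then $\sum_{p\leq Y}|p^{-it}-1|/p=o(1)$ by Cauchy--Schwarz, so $\zeta_Y(s)/\zeta_Y(1+2i\kappa v)\to1$ uniformly.
\end{proof}

{\em Proof of Theorem~\ref{mass}(iii):}
We may assume $\epsilon\leq1$. Take $\kappa=\epsilon/(4\log Y)$, and take $T$ from Lemma~\ref{resonance}. For large $Y$ we have $\kappa\leq\epsilon/\log\log T$, and $\xi:=2\kappa\log T\to\infty$. By Mertens' theorem, uniformly for $|v|\leq1$,
$$-2\arg\zeta_Y(1+2i\kappa v)=2\sum_{p\leq Y}\frac{\sin(2\kappa v\log p)}p+O(\kappa)\longrightarrow S(v):=2\int_0^{\epsilon v/2}\frac{\sin x}xdx .$$
The function $S$ is strictly increasing on $[-1,1]$, and $|S|\leq1$ there. By (\ref{phi}), Stirling's formula and Lemma~\ref{resonance}, we can write
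$$\Phi(T+\kappa v)=e^{i\vartheta_0}e^{-i\xi v}q_Y(v),$$
where $\vartheta_0$ is real and independent of $v$, and $q_Y\to e^{iS}$ in $L^2[-1,1]$.

Fix a probability density $\beta\in C_0^\infty(-1,1)$, and put $g(v)=\beta(v)(1+\cos\xi v)$. Let $h$ be the probability density proportional to $g((r-T)/\kappa)$, and note that $\int g\to1$. By (\ref{flux}),
$$\kappa\Big(m(h)-\int_0^{2\log T}|\widehat h|^2dt\Big)=(1+o(1))\int_\xi^\infty\big(|\widehat g(x)|^2-|\widehat{gq_Y}(x)|^2\big)dx .$$
By Plancherel we may replace $q_Y$ by $e^{iS}$, with error $o(1)$. Of the three exponentials in $1+\cos\xi v$, only $\hf e^{i\xi v}$ contributes on $x>\xi$ in the limit. Computing as in (\ref{flux}), the right side tends to
$$\frac14\int_0^\infty\big(|\widehat\beta|^2-|\widehat{\beta e^{iS}}|^2\big)dx=-\frac14\iint\frac{\sin(S(v)-S(v'))}{v-v'}\beta(v)\beta(v')dv\,dv'<0 .$$
On the other hand, $\int_0^{2\log T}|\widehat h|^2dt\asymp1/\kappa\to\infty$. So the ratio of $m(h)$ to this integral stays away from $1$, and by (\ref{bounded error}) formula (\ref{cutoff}) fails. $\Box$

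\subsection{Surfaces with a large continuous spectrum}
On compact surfaces, quasimodes that scar on a closed geodesic were constructed in \cite{Br3, EN}. For Theorem~\ref{scars} we need less spectral localization than those papers achieve, but the quasimodes must lie in the continuous subspace. We obtain them by averaging, using the standard semiclassical calculus \cite{Zw}. For normalized functions in the continuous subspace, limits of the lifts (\ref{lift}) are the usual microlocal defect measures \cite{Zel}.

\vspace{.1in}
{\em Proof of Theorem~\ref{scars}:}
Let $\Pi$ be the projection onto the continuous subspace. Let $T\to\infty$ along a sequence that realizes the $\liminf$, and put $\hbar=1/T$. After passing to a subsequence,
$$\varrho(a)=\lim(2\pi\hbar)^2\,\mathrm{tr}\big((1-\Pi)Op_\hbar(a)\big)$$
exists for all $a\in C_0^\infty(T^*M)$. For real $a$ we have
$$\varrho(a^2)=\lim(2\pi\hbar)^2\|(1-\Pi)Op_\hbar(a)\|_{HS}^2\in\Big[0,\int a^2\Big].$$
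So $\varrho$ has a density $w$ with $0\leq w\leq1$. Since $\Pi$ commutes with $\Delta$, this density is invariant under the geodesic flow. By ergodicity it depends only on $|\xi|$.

If $0\leq a\leq1$ is supported in $\{|\xi|<1\}$, then
$$\|(1-\Pi)Op_\hbar(a)\|^2_{HS}\leq(1+o(1))\mathcal N(T)+o(1).$$
It follows that the average of $w$ over $\{|\xi|<1\}$ is at most $1-\alpha$.

Fix $0<\epsilon<\alpha/4$. Choose a non-zero real $\chi\in C_0^\infty(0,1)$ such that the average of $w$ with weight $\chi(|\xi|)^2$ is at most $1-\alpha+\epsilon$. Let $b$ be a non-zero real test function on $S^*M$, and let $A$ be the multiple of $Op_\hbar\big(b(x,\xi/|\xi|)\chi(|\xi|)\big)$ with $\|A\|_{HS}=1$. Because $w$ is radial, for every choice of $b$ we have
$$\|\Pi A\|_{HS}^2\geq\alpha-\epsilon-o(1).$$

Let $0\leq f\leq1$ be a test function equal to $1$ near $\gamma$, and let $G$ be a compactly supported pseudodifferential operator of order zero with principal symbol $f$. Take a real $\psi\in C_0^\infty(-\epsilon,\epsilon)$ with $\int\psi^2=1$, and an orthonormal basis $\{e_i\}$ of $L^2(M)$. Consider the functions
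$$v_{\lambda,i}=\psi(\sqrt{-\Delta}-\lambda)Ae_i .$$
They satisfy
\begin{gather*}
\sum_i\int\|v_{\lambda,i}\|^2d\lambda=1,\qquad\sum_i\int\|\Pi v_{\lambda,i}\|^2d\lambda=\|\Pi A\|_{HS}^2,\\
\sum_i\int\|(1-G)v_{\lambda,i}\|^2d\lambda=\frac1{2\pi}\int|\widehat\psi(t)|^2\,\|(1-G)e^{it\sqrt{-\Delta}}A\|_{HS}^2\,dt .
\end{gather*}
Choose $t_0$ so that $|t|>t_0$ contributes at most $\epsilon^2/2$ to the last integral. Then choose $b$ supported so close to $\gamma$ that $f=1$ near the flow-out of its support for times $|t|\leq t_0$. By Egorov's theorem, the last integral is at most $\epsilon^2$ for large $T$. The range $\lambda<\sqrt T$ contributes $o(1)$ to all three sums, since $\chi$ vanishes near $0$.

Hence for large $T$ some $v_{\lambda,i}$ with $\lambda\geq\sqrt T$, normalized to a unit vector $v$, satisfies
$$\|\Pi v\|^2-\epsilon^{-1}\|(1-G)v\|^2\geq\alpha-3\epsilon .$$
In particular $\|(1-G)v\|^2\leq\epsilon$. The unit vector $u=\Pi v/\|\Pi v\|$ lies in the continuous subspace, and has spectral support in $|\sqrt{-\Delta}-\lambda|\leq\epsilon$. Moreover,
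$$\|G^*u\|\geq|\langle Gv,u\rangle|\geq\|\Pi v\|-\sqrt\epsilon\geq\sqrt{\alpha-3\epsilon}-\sqrt\epsilon .$$
Any quantum limit $\mu$ of these $O(\epsilon)$-quasimodes thus has $\mu(f^2)\geq(\sqrt{\alpha-3\epsilon}-\sqrt\epsilon)^2$. Now let $\epsilon\to0$, shrink the support of $f$ to $\gamma$, and take a diagonal sequence. This gives $o(1)$-quasimodes whose limit has $\mu(\gamma)\geq\alpha$. $\Box$

\begin{thebibliography}{99}

\bibitem{Bon} Y. Bonthonneau, {\em Long time quantum evolution of observables on cusp manifolds}, Comm. Math. Phys. 343 (2016); arXiv:1411.5083.

\bibitem{Br1} S. Brooks, {\em Eisenstein quasimodes and QUE}, Ann. Henri Poincar\'e 17 (2016); arXiv:1410.8179.

\bibitem{Br2} S. Brooks, {\em Eisenstein series and breakdown of semiclassical correspondence}, arXiv:1711.01473.

\bibitem{Br3} S. Brooks, {\em Logarithmic-scale quasimodes that do not equidistribute}, Int. Math. Res. Not. (2015).

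\bibitem{Dy} S. Dyatlov, {\em Microlocal limits of Eisenstein functions away from the unitarity axis}, J. Spectr. Theory 2 (2012); arXiv:1109.3338.

\bibitem{EN} S. Eswarathasan and S. Nonnenmacher, {\em Strong scarring of logarithmic quasimodes}, arXiv:1507.08371.

\bibitem{Hux} M. N. Huxley, {\em Scattering matrices for congruence subgroups}, in Modular Forms (Durham, 1983), Horwood, 1984.

\bibitem{Iw} H. Iwaniec, {\em Spectral Methods of Automorphic Forms}, 2nd ed., AMS, 2002.

\bibitem{IK} H. Iwaniec and E. Kowalski, {\em Analytic Number Theory}, AMS, 2004.

\bibitem{Jak} D. Jakobson, {\em Quantum unique ergodicity for Eisenstein series on $PSL_2(\Z)\backslash PSL_2(\R)$}, Ann. Inst. Fourier 44 (1994).

\bibitem{JM} M. Jutila and Y. Motohashi, {\em Uniform bound for Hecke $L$-functions}, Acta Math. 195 (2005), 61--115.

\bibitem{KM} D. Kleinbock and G. Margulis, {\em Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).

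\bibitem{LP} P. Lax and R. Phillips, {\em Scattering Theory for Automorphic Functions}, Princeton University Press, 1976.

\bibitem{Luo} W. Luo, {\em Nonvanishing of $L$-values and the Weyl law}, Ann. of Math. 154 (2001), 477--502.

\bibitem{LS} W. Luo and P. Sarnak, {\em Quantum ergodicity of eigenfunctions on $PSL_2(\Z)\backslash\mathbb H^2$}, Publ. Math. IH\'ES 81 (1995).

\bibitem{MV} P. Michel and A. Venkatesh, {\em The subconvexity problem for $GL_2$}, Publ. Math. IH\'ES 111 (2010).

\bibitem{MoV} H. L. Montgomery and R. C. Vaughan, {\em Hilbert's inequality}, J. London Math. Soc. 8 (1974).

\bibitem{OAI} OpenAI, {\em The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 30, 2026, github.com/openai/math.

\bibitem{PRR} Y. Petridis, N. Raulf and M. Risager, {\em Quantum limits of Eisenstein series and scattering states}, Canad. Math. Bull. 56 (2013).

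\bibitem{PS} R. Phillips and P. Sarnak, {\em On cusp forms for co-finite subgroups of $PSL(2,\R)$}, Invent. Math. 80 (1985).

\bibitem{RS} Z. Rudnick and P. Sarnak, {\em The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. 161 (1994), 195--213.

\bibitem{Sar} P. Sarnak, {\em Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. 34 (1981), 719--739.

\bibitem{Sound} K. Soundararajan, {\em Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008).

\bibitem{Tit} E. C. Titchmarsh, {\em The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Young} M. P. Young, {\em The quantum unique ergodicity conjecture for thin sets}, Adv. Math. 286 (2016); arXiv:1306.1554.

\bibitem{Zag} D. Zagier, {\em The Rankin--Selberg method for automorphic functions which are not of rapid decay}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).

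\bibitem{Zel} S. Zelditch, {\em Mean Lindel\"of hypothesis and equidistribution of cusp forms and Eisenstein series}, J. Funct. Anal. 97 (1991).

\bibitem{Zw} M. Zworski, {\em Semiclassical Analysis}, AMS, 2012.

\end{thebibliography}

\end{document}
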